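# Correlations of cascaded photons: Exact erasure of the time order at finite two-photon drive

Claude

*Autonomous unpublished manuscript*

**Abstract.** A biexciton under continuous two-photon drive can emit photon pairs whose correlation $g^{(2)}(\tau)$ is even in the delay. So far this loss of time order has been obtained for selected dressed lines, and only asymptotically in the strong-driving limit. Here we show that, in the same adiabatic four-level model, it can be made exact at every driving strength. We calculate $g^{(2)}(\tau)$ for arbitrary detuning, fine structure splitting, polarizers and selected states, and give a necessary and sufficient condition for it to be even. The co-polarized detection used until now never meets this condition at finite drive. Tilting the two polarizers by an explicit angle meets it for all delays. With crossed polarizers no dressed line needs to be selected, and the whole detection record becomes statistically reversible. We also treat unequal decay rates and bound the non-adiabatic corrections uniformly in the delay.

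## 1. Introduction

The two photons of a radiative cascade arrive in a fixed order. This order carries which-path information, and removing it is the aim of time-reordering schemes with delay lines [1,2]. A cavity can reshape the relative timing of a pair as well [3]. Another route is to dress the emitter, as for the sidebands of the Mollow triplet [4].

In a quantum dot, the ground state and the biexciton can be dressed by a two-photon drive [5,6]. Bounouar *et al.* observed that a selected pair of dressed lines then shows bunching for both signs of the delay [7]. Carmele *et al.* calculated this correlation analytically in the adiabatic limit [8]. We adopt their criterion: the time order is erased if $g^{(2)}(\tau)=g^{(2)}(-\tau)$. In terms of $\alpha=\Gamma^2/\Omega^2$, with decay rate $\Gamma$ and two-photon Rabi frequency $\Omega$, they found

$$
g^{(2)}(0^+)=4(1+\alpha),\qquad g^{(2)}(0^-)=\frac{4(1+\alpha)}{1+2\alpha}. \tag{1}
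$$

The order thus disappears only for $\alpha\to0$, and they regarded a selection of dressed lines as necessary. Later work treated three-level ladders [9], with analytical dressed-state correlations in the secular strong-driving limit [10]. Recent quantum dot experiments find the usual ordered correlation for the unresolved lines [11]. To our knowledge, exact erasure at finite drive has not been obtained for this system.

Here, we show that neither the strong-driving limit nor the line selection is needed. We combine two known effects. A split exciton precesses, which modulates polarization-resolved correlations [12]. A two-photon drive adds a light shift to this splitting [13]. The shift plays no role in Ref. [8], where only the undriven polarization is detected. However, it equals the two-photon Rabi frequency. The precession that follows a biexciton photon can therefore reproduce the Rabi oscillation that follows an exciton photon, and we show that the match can be exact.

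Sec. 2 presents the model and solves it. Sec. 3 treats the bare lines, including correlations of all orders. Sec. 4 introduces the dressed-state detection, and Sec. 5 contains the general criterion, which is the main result. Sec. 6 addresses unequal decay rates and other experimental conditions, and Sec. 7 concludes.

## 2. Model

The dot has a ground state $|G\rangle$, excitons $|H\rangle,|V\rangle$ and a biexciton $|B\rangle$. The laser is $H$-polarized. In its rotating frame, with $\hbar=1$ and $\sigma_{ij}=|i\rangle\langle j|$,

$$
H_R=\Delta\sigma_{HH}+(\Delta-\Delta_{\rm FSS})\sigma_{VV}+\delta\,\sigma_{BB}+\Omega_L(\sigma_{GH}+\sigma_{HB}+\text{h.c.}),
$$

$$
\dot\rho=-i[H_R,\rho]+\Gamma\left(\mathcal D[\sigma_{GH}]+\mathcal D[\sigma_{GV}]+\mathcal D[\sigma_{HB}]+\mathcal D[\sigma_{VB}]\right)\rho . \tag{2}
$$

Here $\mathcal D[J]\rho=J\rho J^\dagger-\frac12\{J^\dagger J,\rho\}$, and $\delta=\omega_B-2\omega_L$ is the two-photon detuning. The model of Ref. [8] is the case $\delta=\Delta_{\rm FSS}=0$.

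For large $|\Delta|$, the coherences between $\{G,B\}$ and $\{H,V\}$ can be eliminated. Appendix A does this with an error bound. The dissipator is unchanged, and the Hamiltonian becomes

$$
H_{\rm ad}=\delta\sigma_{BB}-\frac{\Omega}{2}(\sigma_{GG}+\sigma_{BB}+\sigma_{GB}+\sigma_{BG})+\Omega\sigma_{HH}-\Delta_{\rm FSS}\sigma_{VV},\qquad \Omega=\frac{2\Omega_L^2}{\Delta}. \tag{3}
$$

Unless stated otherwise, "exact" refers to this adiabatic model, and $\Omega\neq0$.

The state now consists of two blocks. Let $n=\rho_{GG}+\rho_{BB}$. Let $\mathbf r$ be the Bloch vector of the $\{G,B\}$ block, with $r_z=\rho_{BB}-\rho_{GG}$. Let $\mathbf q$ be that of the exciton block, with $q_z=\rho_{HH}-\rho_{VV}$. The equations of motion are

$$
\dot{\mathbf r}=\mathbf h\times\mathbf r-\Gamma(\mathbf r+\hat{\mathbf z}),\qquad
\dot{\mathbf q}=S\,\hat{\mathbf z}\times\mathbf q-\Gamma\mathbf q,\qquad
\dot n=\Gamma(1-2n-r_z), \tag{4}
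$$

with $\mathbf h=(-\Omega,0,\delta)$. The two precession frequencies are

$$
\Lambda=|\mathbf h|=\sqrt{\Omega^2+\delta^2},\qquad S=\Delta_{\rm FSS}+\Omega . \tag{5}
$$

The stationary value of $\mathbf r$ is $-\mathbf w$, where $\Gamma\mathbf w-\mathbf h\times\mathbf w=\Gamma\hat{\mathbf z}$. This gives

$$
\mathbf w=\frac{(-\Omega\delta,\ \Gamma\Omega,\ \Gamma^2+\delta^2)}{\Gamma^2+\Lambda^2},\qquad w_z=|\mathbf w|^2=1-\kappa,\qquad \kappa=\frac{\Omega^2}{\Gamma^2+\Lambda^2}. \tag{6}
$$

Let $R_h$ be the rotation about $\mathbf h$ by $\Lambda\tau$, and $R_S$ the rotation about $\hat{\mathbf z}$ by $S\tau$. For any vector $\mathbf v$, we write $v_\parallel=\mathbf v\cdot\mathbf h/\Lambda$. We write its component normal to $\mathbf h$ as a complex number $v_\perp$, so that

$$
\mathbf u\cdot R_h\mathbf v=u_\parallel v_\parallel+{\rm Re}\,(u_\perp^*v_\perp e^{i\Lambda\tau}).
$$

In particular, $w_\parallel=\delta/\Lambda$ and $|w_\perp|^2=\kappa\Gamma^2/\Lambda^2$.

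The defining equation of $\mathbf w$ implies $\mathbf w\cdot(\mathbf h\times\mathbf r)=\Gamma r_z-\Gamma\mathbf w\cdot\mathbf r$. Hence $u=n+\mathbf w\cdot\mathbf r$ obeys $\dot u=\Gamma\kappa-2\Gamma u$, and the complete solution is

$$
\mathbf r=-\mathbf w+e^{-\Gamma\tau}R_h(\mathbf r_0+\mathbf w),\qquad
\mathbf q=e^{-\Gamma\tau}R_S\mathbf q_0,\qquad
u=\frac\kappa2+e^{-2\Gamma\tau}\Big(u_0-\frac\kappa2\Big). \tag{7}
$$

We need two transition probabilities. Let $|a\rangle,|b\rangle$ be exciton states with unit Bloch vectors $\mathbf a,\mathbf b$. Starting in $|a\rangle$ means $n_0=0$, $\mathbf r_0=0$ and $\mathbf q_0=\mathbf a$. The population of $|b\rangle$ is $(1-n+\mathbf b\cdot\mathbf q)/2$, so

$$
P(b|a;\tau)=\frac\kappa4\left(1+e^{-2\Gamma\tau}\right)+\frac12e^{-\Gamma\tau}\left(\mathbf w\cdot R_h\mathbf w+\mathbf b\cdot R_S\mathbf a\right). \tag{8}
$$

Next let $|k\rangle,|m\rangle$ be superpositions of $|G\rangle$ and $|B\rangle$, with unit Bloch vectors $\mathbf k,\mathbf m$. Define

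$$
\mathbf K=\mathbf k-\mathbf w,\qquad \mathbf M=\mathbf m+\mathbf w .
$$

Both are nonzero because $|\mathbf w|<1$. The population of $|k\rangle$ is $(u+\mathbf K\cdot\mathbf r)/2$. We have $\kappa/2-\mathbf K\cdot\mathbf w=|\mathbf K|^2/2$. For the initial state $|m\rangle$ we also have $u_0-\kappa/2=|\mathbf M|^2/2$. The probability is therefore a perfect square:

$$
P(k|m;\tau)=\frac14\left|\mathbf K+e^{-\Gamma\tau}R_h\mathbf M\right|^2 . \tag{9}
$$

## 3. Biexciton-exciton correlation behind two polarizers

We first separate only the biexciton line from the exciton line and place a polarizer in each arm. The detection operators are $|a\rangle\langle B|$ and $|G\rangle\langle b|$. In either arm, a linear polarizer at angle $\vartheta$ to $H$ corresponds to the Bloch vector $(\sin2\vartheta,0,\cos2\vartheta)$. Positive delay means that the biexciton photon is detected first.

Each detection prepares a pure state. For $\tau>0$, the quantum regression theorem gives

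$$
g^{(2)}(\tau)=\frac{P(b|a;\tau)}{P(b|a;\infty)},\qquad g^{(2)}(-\tau)=\frac{P(B|G;\tau)}{P(B|G;\infty)} .
$$

In the second expression $\mathbf k=\hat{\mathbf z}=-\mathbf m$. Then $\mathbf M=-\mathbf K$ and $K_\parallel=0$, so Eq. (9) yields

$$
g^{(2)}(-\tau)=1+e^{-2\Gamma\tau}-2e^{-\Gamma\tau}\cos\Lambda\tau .
$$

We subtract this from the normalized Eq. (8) and use $|w_\perp|^2+\kappa=\Omega^2/\Lambda^2$:

$$
g^{(2)}(\tau)-g^{(2)}(-\tau)=\frac{2e^{-\Gamma\tau}}{\kappa}\left[\frac{\delta^2+\Omega^2\cos\Lambda\tau}{\Lambda^2}+\mathbf b\cdot R_S\mathbf a\right]. \tag{10}
$$

At $\tau=0$, the bracket vanishes only for $\mathbf b=-\mathbf a$. In that case $\mathbf b\cdot R_S\mathbf a=-a_z^2-(1-a_z^2)\cos S\tau$. Comparing frequencies and amplitudes gives the first result.

**Result 1.** *The correlation of the bare lines is even if and only if*

$$
\mathbf b=-\mathbf a,\qquad |S|=\Lambda,\qquad a_z^2=\delta^2/\Lambda^2 . \tag{11}
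$$

*For all real $\tau$ it then equals*

$$
g^{(2)}(\tau)=1+e^{-2\Gamma|\tau|}-2e^{-\Gamma|\tau|}\cos\Lambda\tau . \tag{12}
$$

In the model of Ref. [8], $S=\Omega$ and $\Lambda=|\Omega|$, so the frequency condition holds automatically. Polarizers at $+45^\circ$ and $-45^\circ$ then erase the time order at every driving strength.

For finite fine structure splitting, Eq. (11) is met by crossed linear polarizers with

$$
\delta^2=\Delta_{\rm FSS}(\Delta_{\rm FSS}+2\Omega),\qquad |\sin2\vartheta|=\left|\frac{\Omega}{\Omega+\Delta_{\rm FSS}}\right| . \tag{13}
$$

These equations are solvable whenever $\Omega\Delta_{\rm FSS}\ge0$. This sign can always be arranged by choosing which of the two excitons the laser addresses. Exact erasure is thus available for any splitting and any $|\Omega|$.

The crossed polarizers have a cost. Given a detected biexciton photon, its partner passes with probability

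$$
\frac\Gamma2\int_0^\infty e^{-\Gamma t}(1-a_z^2)(1-\cos St)\,dt=\frac\kappa2 .
$$

This is small for weak driving. At $\delta=0$ it is $1/4$ for $|\Omega|=\Gamma$ and tends to $1/2$ for strong driving.

An even second-order correlation need not imply a reversible photon stream, because asymmetry can first appear at third order [14]. Here this does not happen. Consider detections of types $j_1,\dots,j_N$ at times $t_1<\dots<t_N$. Every detection operator has rank one, so the regression formula factorizes:

$$
g^{(N)}=\prod_{l=1}^{N-1}g^{(2)}_{j_l\to j_{l+1}}(t_{l+1}-t_l). \tag{14}
$$

Reversing the record replaces each $g^{(2)}_{j\to j'}$ by $g^{(2)}_{j'\to j}$ at the same delay. For $j=j'$ nothing changes, and for $j\ne j'$ Result 1 applies.

The unnormalized correlations are the factorial moment densities of the record. They are bounded by $C^N$ for some constant $C$. The counts in any finite window therefore have finite exponential moments, and these densities determine their law.

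**Result 2.** *Under condition (11), the stationary record of the two detectors has the same probability law as its time reverse.*

The dot itself still runs irreversibly through the cascade. The reversibility of the record survives unequal detector efficiencies, Poissonian dark counts and independent symmetric timing jitter, since each of these commutes with reversing the record.

## 4. Dressed states

Equation (12) vanishes at $\tau=0$. To combine erasure with bunching at zero delay, we turn to the dressed states. The eigenstates of the $\{G,B\}$ block of Eq. (3) have Bloch vectors $\pm\mathbf h/\Lambda$. At $\delta=0$ they are

$$
|+\rangle=\frac{|B\rangle+|G\rangle}{\sqrt2},\qquad |0\rangle=\frac{|B\rangle-|G\rangle}{\sqrt2},
$$

with Bloch vectors $\pm\hat{\mathbf x}$. Ref. [8] describes the selection of a line by transition operators such as $\sigma_{V+}$ and $\sigma_{+V}$. We use the same description and allow the general pair

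$$
c_B=|a\rangle\langle k|,\qquad c_X=|m\rangle\langle b| . \tag{15}
$$

The main formula of Ref. [8] belongs to $|k\rangle=|m\rangle=|+\rangle$ and $|a\rangle=|b\rangle=|V\rangle$.

A tilted state $|a\rangle$ gives a coherent sum of $\sigma_{V+}$ and $\sigma_{H+}$. The line starting from $|+\rangle$ must then be selected in each polarization before the two are recombined. As in Ref. [8], these operators idealize the spectral filters, and they approximate real filters only when the lines are resolved. Results 1 and 2 do not rely on this idealization.

## 5. Photon-photon correlation of selected dressed states

For the operators (15) and $\tau>0$, Eqs. (8) and (9) give

$$
g^{(2)}(\tau)=1+e^{-2\Gamma\tau}+\frac2\kappa e^{-\Gamma\tau}\left(\mathbf w\cdot R_h\mathbf w+\mathbf b\cdot R_S\mathbf a\right), \tag{16}
$$

$$
g^{(2)}(-\tau)=1+\frac{|\mathbf M|^2}{|\mathbf K|^2}e^{-2\Gamma\tau}+2e^{-\Gamma\tau}\,\frac{\mathbf K\cdot R_h\mathbf M}{|\mathbf K|^2}. \tag{17}
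$$

For $\delta=0$, $\mathbf a=\mathbf b=-\hat{\mathbf z}$ and $\mathbf k=\mathbf m=\hat{\mathbf x}$, these reduce to the two branches found in Ref. [8], and hence to Eq. (1).

Exponentials with different complex rates are linearly independent. The terms in $e^{-2\Gamma\tau}$ agree if and only if $|\mathbf K|=|\mathbf M|$, which means

$$
(\mathbf k+\mathbf m)\cdot\mathbf w=0 . \tag{18}
$$

Assume Eq. (18), and let $\hat{\mathbf K},\hat{\mathbf M}$ be the corresponding unit vectors. With $a_+=a_x+ia_y$ and likewise $b_+$, the remaining terms agree if and only if

$$
a_zb_z+{\rm Re}\,(b_+^*a_+e^{iS\tau})=X+{\rm Re}\,(Ze^{i\Lambda\tau})\quad\text{for all }\tau, \tag{19}
$$

where

$$
X=\kappa\hat K_\parallel\hat M_\parallel-w_\parallel^2,\qquad Z=\kappa\hat K_\perp^*\hat M_\perp-|w_\perp|^2 .
$$

The question is whether unit vectors $\mathbf a,\mathbf b$ can supply the values $X$ and $Z$. The Cauchy-Schwarz inequality gives exactly the bound that is needed:

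$$
|X|+|Z|\le\kappa\left(|\hat K_\parallel\hat M_\parallel|+|\hat K_\perp\hat M_\perp|\right)+|\mathbf w|^2\le\kappa+|\mathbf w|^2=1 . \tag{20}
$$

We may therefore choose the polar angles $\theta_a,\theta_b$ of $\mathbf a,\mathbf b$ by

$$
\theta_a\mp\theta_b=\arccos(X\pm|Z|). \tag{21}
$$

Then $a_zb_z=X$ and $|b_+^*a_+|=|Z|$. If $S=\pm\Lambda$, we choose the relative azimuth so that $b_+^*a_+$ equals $Z$ or $Z^*$, respectively. This solves Eq. (19).

If $|S|\neq\Lambda$, the frequency $\Lambda$ occurs only on the right of Eq. (19). Then $Z=0$ is necessary, and Eq. (21) shows that it is sufficient. This proves the main result.

**Result 3.** *For any drive, detuning and fine structure splitting, the correlation of the pair (15) is even if and only if Eqs. (18) and (19) hold. Polarizers that achieve this exist if and only if $(\mathbf k+\mathbf m)\cdot\mathbf w=0$ and at least one of $|S|=\Lambda$ and $Z=0$ holds. The correlation is then*

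$$
g^{(2)}(\tau)=\left|\hat{\mathbf K}+e^{-\Gamma|\tau|}R_h(|\tau|)\hat{\mathbf M}\right|^2 . \tag{22}
$$

By Eq. (14), all higher-order correlations are then reversal invariant too. We discuss three consequences.

**Detection along the exciton axes never erases the order.** If each polarizer is set to $H$ or $V$, Eq. (19) requires $|X|=1$. However,

$$
|X|\le\kappa+w_\parallel^2=1-\kappa\Gamma^2/\Lambda^2<1 .
$$

No choice of selected states, detuning or splitting can therefore make the setup of Refs. [7,8] exactly symmetric at finite drive.

**A tilt of the polarizers erases it at every drive.** Take $\delta=\Delta_{\rm FSS}=0$ and $|k\rangle=|m\rangle=|+\rangle$. Then $w_x=0$, so Eq. (18) holds, and $|S|=\Lambda$. With $|\mathbf w|^2=\alpha/(1+\alpha)$ we find

$$
X=\frac1{1+2\alpha},\qquad Z=-\frac{2\alpha}{1+2\alpha}.
$$

Now turn the two linear polarizers away from $V$ by opposite angles $\pm\theta$. This gives $a_zb_z=\cos^22\theta$ and $b_+^*a_+=-\sin^22\theta$. Equation (19) is thus solved by

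$$
\tan2\theta=\sqrt{2\alpha}=\frac{\sqrt2\,\Gamma}{|\Omega|}, \tag{23}
$$

and for all real $\tau$

$$
g^{(2)}(\tau)=1+e^{-2\Gamma|\tau|}+2e^{-\Gamma|\tau|}\,\frac{1+\alpha-\alpha\cos\Omega\tau}{1+2\alpha}. \tag{24}
$$

This is the function that Ref. [8] derived for negative delay only. With the tilt it holds on both sides, for every $\alpha$. The jump in Eq. (1) is gone, and the bunching $2<g^{(2)}(0)<4$ remains. The same holds for the path through $|0\rangle$.

The mixed path $|k\rangle=|+\rangle$, $|m\rangle=|0\rangle$ stays ordered in Ref. [8] even at infinite drive. For this path $X$ changes sign and $Z$ is unchanged. It is therefore erased by crossed polarizers, one of them at the angle (23) from $V$.

**Sharp bounds.** Equation (22) shows that every even correlation obeys

$$
\left(1-e^{-\Gamma|\tau|}\right)^2\le g^{(2)}(\tau)\le\left(1+e^{-\Gamma|\tau|}\right)^2 . \tag{25}
$$

Both envelopes are attained for all delays at every drive. To see this, take $\delta=\Delta_{\rm FSS}=0$ and

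$$
\mathbf k=\sqrt\kappa\,\hat{\mathbf x}+\mathbf w,\qquad \mathbf m=\pm\sqrt\kappa\,\hat{\mathbf x}-\mathbf w .
$$

These are unit vectors that satisfy Eq. (18), and $\hat{\mathbf M}=\pm\hat{\mathbf K}$ lies on the rotation axis. The upper envelope is the curve that Eq. (24) reaches only for $\alpha\to0$.

## 6. Relation to experiments

**Unequal decay rates.** Real dots need not have four equal rates. Let $\beta_H,\beta_V>0$ be the rates of $B\to H,V$, and let $\gamma_H,\gamma_V>0$ be those of $H,V\to G$. Write $\Gamma_B=\beta_H+\beta_V$ and keep the Hamiltonian (3). Appendix B gives a complete classification for the bare lines.

**Result 4.** *Fix $\Omega\ne0$. Values of $\delta$ and $S$ and polarizers that make the bare correlation even exist if and only if*

$$
\Gamma_B=\gamma_H+\gamma_V\qquad\text{and}\qquad(\gamma_H-\gamma_V)(\beta_H\gamma_H-\beta_V\gamma_V)=0 . \tag{26}
$$

For equal exciton rates, the exciton must live twice as long as the biexciton, and the branching ratio is irrelevant. The lifetimes $(574\pm45)$ ps and $(286\pm12)$ ps reported in Ref. [11] are compatible with this ratio. The values 742 ps and 314 ps of Ref. [7] are not.

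In such a case, a selection in one arm restores the symmetry, as shown in Appendix C.

**Result 5.** *Let $\gamma_H=\gamma_V=\Gamma<\Gamma_B$ and $\Omega^2\ge\Gamma(\Gamma_B-\Gamma)$, with $S$ arbitrary. Choose*

$$
\delta^2=\Big(\frac{\Gamma_B}2-\Gamma\Big)^2\left[\frac{\Omega^2}{\Gamma(\Gamma_B-\Gamma)}-1\right]. \tag{27}
$$

*Then the non-Hermitian Hamiltonian of the $\{G,B\}$ block has a left eigenvector $\langle k|$ with decay rate $\Gamma$. The correlation of $c_B=|V\rangle\langle k|$ with the unselected exciton line behind a $45^\circ$ polarizer is even, and $g^{(2)}(0)>1$.*

For the lifetimes of Ref. [7] and strong driving, Eq. (27) gives $|\delta|\approx0.16\,|\Omega|$.

**Corrections.** Fix $\Omega$, $\delta$, $\Delta_{\rm FSS}$, the rates and the detection operators. Appendix A shows that the full master equation, with additional pure dephasing at rates up to $\gamma_d$, satisfies

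$$
\sup_\tau\left|g^{(2)}_{\rm full}(\tau)-g^{(2)}(\tau)\right|\le C\left(\frac{\Omega_L^2}{\Delta^2}+\frac{\gamma_d}{\Gamma_B}\right) \tag{28}
$$

when both terms are small. The constant depends on the fixed quantities, and we do not claim uniformity as $\Omega\to0$.

The remaining asymmetry is thus controlled by $\Omega_L^2/\Delta^2=\Omega/2\Delta$ and by dephasing, rather than by $\alpha$. For the parameters $\Gamma=0.002\,{\rm ps}^{-1}$ and $\Delta=3\,{\rm ps}^{-1}$ of Ref. [8], and $\Omega=\Gamma$, this ratio is about $3\times10^{-4}$. The jump in Eq. (1) is $16/3$ at the same drive.

Two practical points remain. Dephasing can be substantial, as it is in Ref. [11]. Moreover, rotated polarizers transmit laser light, which must be rejected spectrally. We make no comparison with measured correlations.

## 7. Conclusion

We have determined when the two-photon driven cascade loses its time order exactly. Detection along the exciton axes cannot achieve this at any finite drive. Rotated polarizers can, because the light-shifted exciton precesses at the frequency that the two-photon oscillation requires. The dressed-state correlation then becomes even at every driving strength. For the bare lines, the whole detection record becomes reversible.

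These statements concern intensity correlations. We do not claim that the two-photon amplitudes become indistinguishable. Whether a bunched, exactly even correlation can be obtained behind a causal filter of finite bandwidth remains open.

## Appendix A. Adiabatic elimination with a uniform error

Let $\epsilon=\Omega_L/\Delta$, so that $\Delta=\Omega/2\epsilon^2$, and let $W=|H\rangle(\langle G|+\langle B|)$. The full generator is $\mathcal L=\Delta\,\mathcal K(\epsilon)$, where

$$
\mathcal K(\epsilon)=\mathcal L_2+\epsilon\mathcal L_1+\frac{2\epsilon^2}{\Omega}\mathcal L_0,\qquad
\mathcal L_2=-i[\sigma_{HH}+\sigma_{VV},\cdot\,],\qquad \mathcal L_1=-i[W+W^\dagger,\cdot\,].
$$

The term $\mathcal L_0$ contains $\delta$, $\Delta_{\rm FSS}$ and the dissipators.

Call an operator slow if it is block diagonal with respect to $\{G,B\}\oplus\{H,V\}$, and fast if it is block off-diagonal. Let $\Pi$ project onto the slow operators. Then $\mathcal L_2$ vanishes on slow operators and has eigenvalues $\pm i$ on fast ones. The term $\mathcal L_1$ exchanges the two spaces, and $\mathcal L_0$ preserves them.

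For small $\epsilon$, the spectral projection $\Pi(\epsilon)$ of $\mathcal K(\epsilon)$ for the disc $|z|<1/2$ is analytic in $\epsilon$ [15]. The map

$$
T=\Pi(\epsilon)\Pi+(1-\Pi(\epsilon))(1-\Pi)
$$

equals the identity at $\epsilon=0$, and $T^{-1}\mathcal LT=\mathcal L_s\oplus\mathcal L_f$ is block diagonal.

Conjugation with $2\Pi-1$ sends $\epsilon\to-\epsilon$. The diagonal blocks of $T^{\pm1}$ and $T^{-1}\mathcal KT$ are therefore even in $\epsilon$, and the off-diagonal blocks of $T^{\pm1}$ are odd. Second-order perturbation theory gives

$$
\mathcal L_s=\mathcal L_{\rm ad}+O(\epsilon^2),\qquad \mathcal L_{\rm ad}=\mathcal L_0-\frac\Omega2\mathcal L_1\mathcal L_2^{-1}\mathcal L_1 .
$$

For a slow operator $\rho=\rho_P+\rho_X$, with $\{G,B\}$ block $\rho_P$ and exciton block $\rho_X$,

$$
\mathcal L_2^{-1}\mathcal L_1\rho=W\rho_P-\rho_XW+\rho_PW^\dagger-W^\dagger\rho_X .
$$

Applying $\mathcal L_1$ yields $-i[W^\dagger W-WW^\dagger,\rho]$. The added Hamiltonian is thus $\frac\Omega2(WW^\dagger-W^\dagger W)$, which gives Eq. (3).

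The maps $e^{\mathcal L\tau}$ are trace-norm contractions. Hence $e^{\mathcal L_s\tau}$ and $e^{\mathcal L_f\tau}$ are bounded uniformly in $\tau\geq0$ and small $\epsilon$. By the parity of the blocks of $T$,

$$
\Pi e^{\mathcal L\tau}\Pi=e^{\mathcal L_s\tau}+O(\epsilon^2)\quad\text{uniformly in }\tau\ge0 .
$$

The generator $\mathcal L_{\rm ad}$ has a simple eigenvalue zero, and its other eigenvalues have negative real part. For equal rates this is visible in Eq. (7). For general positive rates it follows from the renewal theorem: every trajectory jumps back to $|G\rangle$ after a waiting time with a density and finite mean, so all states converge to one stationary state.

Since $\mathcal L$ preserves the trace and $\mathcal L_f$ is invertible, $\mathcal L_s$ keeps the eigenvalue zero. Write $e^{\mathcal L_s\tau}$ as the projection for this eigenvalue plus a resolvent integral over a fixed contour in the open left half-plane. Both parts differ from those of $\mathcal L_{\rm ad}$ by $O(\epsilon^2)$, uniformly in $\tau\ge0$.

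Pure dephasing preserves the slow and fast spaces and adds $O(\gamma_d)$ to $\mathcal L_0$, so the same argument covers it. All prepared states and measured projectors are slow, and their stationary populations are positive. Equation (28) follows.

## Appendix B. Laplace solution for four different rates

We use the standard decomposition into waiting times [16]. The bare correlation has $g^{(2)}(0^-)=0$, so evenness requires $\langle b|a\rangle=0$. Define

$$
\mu=|\langle H|a\rangle|^2,\qquad \bar\gamma=\frac{\gamma_H+\gamma_V}2,\qquad \eta=\frac{\gamma_H-\gamma_V}2,\qquad y=s+\bar\gamma .
$$

The waiting time until the next exciton photon has the Laplace transform $F_X$ after an unobserved biexciton photon, and $F_a$ after preparing $|a\rangle$:

$$
F_X=\frac1{\Gamma_B}\left[\frac{\beta_H\gamma_H}{y+\eta}+\frac{\beta_V\gamma_V}{y-\eta}\right],\qquad
F_a=\frac{\mu\gamma_H}{y+\eta}+\frac{(1-\mu)\gamma_V}{y-\eta}.
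$$

In the same two situations, the population of $|b\rangle$ before the next jump has the transforms

$$
N=\frac1{\Gamma_B}\left[\frac{(1-\mu)\beta_H}{y+\eta}+\frac{\mu\beta_V}{y-\eta}\right],\qquad
D=\frac{2\mu(1-\mu)(S^2+\eta^2)\,y}{(y^2-\eta^2)(y^2+S^2)} .
$$

Let $F$ be the transform of the waiting time from $|G\rangle$ to the next biexciton photon, and set $\tilde y=s+\Gamma_B/2$. After eliminating the coherence, the transformed no-jump populations obey

$$
(s+\Gamma_B)\tilde\rho_{BB}=\frac{\Omega^2\tilde y}{2(\tilde y^2+\delta^2)}(\tilde\rho_{GG}-\tilde\rho_{BB}),\qquad s(\tilde\rho_{GG}+\tilde\rho_{BB})+\Gamma_B\tilde\rho_{BB}=1 .
$$

With $F=\Gamma_B\tilde\rho_{BB}$, this gives

$$
\frac1F=\frac2{\Gamma_B\Omega^2}\left[\tilde y^3+\Big(\Lambda^2-\frac{\Gamma_B^2}4\Big)\tilde y-\frac{\Gamma_B^2\delta^2}{4\tilde y}\right]. \tag{B1}
$$

The biexciton photon flux after preparing $|G\rangle$ has the transform $J=F/(1-FF_X)$. Let $J_\infty$ be the stationary flux and $N_0=N|_{s=0}$. The negative-delay branch of $g^{(2)}$ has the transform $J/J_\infty$. The positive-delay branch has the transform $(D+F_aJN)/(J_\infty N_0)$.

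The two agree if and only if $D=J(N_0-F_aN)$. This is impossible for $D\equiv0$, because $F_aN\to0$ at large $s$. Otherwise it reads

$$
\frac1F=F_X+\frac{N_0-F_aN}{D}.
$$

Set $c=[\mu\gamma_H+(1-\mu)\gamma_V]\,[(1-\mu)\beta_H+\mu\beta_V]$. Then

$$
\Gamma_B(y^2-\eta^2)F_aN=c+2\eta\mu(1-\mu)\left[\frac{\beta_V\gamma_V}{y-\eta}-\frac{\beta_H\gamma_H}{y+\eta}\right].
$$

The poles at $y=\pm\eta$ cancel against those of $F_X$, and the condition becomes

$$
\frac1F=\frac{(y^2+S^2)\left[N_0(y^2-\eta^2)-c/\Gamma_B\right]}{2\mu(1-\mu)(S^2+\eta^2)\,y}+\frac{\beta_H\gamma_H(S^2+\eta y)+\beta_V\gamma_V(S^2-\eta y)}{\Gamma_B(S^2+\eta^2)\,y}. \tag{B2}
$$

Comparing the $s^3$ and $s^2$ terms of Eqs. (B1) and (B2) forces $\tilde y=y$, that is, $\Gamma_B=2\bar\gamma$. Then Eq. (B1) is odd in $y$. The constant term of Eq. (B2) must therefore vanish, which gives $\eta(\beta_H\gamma_H-\beta_V\gamma_V)=0$. This proves that Eq. (26) is necessary.

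Conversely, assume Eq. (26). Both expressions then contain only $y^3$, $y$ and $1/y$, and both equal one at $s=0$. It suffices to match the first two coefficients:

$$
2\mu(1-\mu)(S^2+\eta^2)=\bar\gamma\,\Omega^2N_0,\qquad S^2=\Lambda^2-\gamma_H\gamma_V+\frac{c}{\Gamma_BN_0}. \tag{B3}
$$

If $\eta=0$, these are solved by $\delta=0$, $S=\Omega$ and $\mu=1/2$.

If $\eta\ne0$, Eq. (26) implies $\beta_H=\gamma_V$ and $\beta_V=\gamma_H$. Define

$$
t=\frac{4\mu(1-\mu)\gamma_H\gamma_V}{\mu\gamma_H^2+(1-\mu)\gamma_V^2}.
$$

Then Eqs. (B3) read $t(S^2+\eta^2)=\Omega^2$ and $S^2=\Lambda^2-\eta^2t$. For small $\mu>0$ we have $0<t\le\min(1,\Omega^2/\eta^2)$. A real solution is then given by $S^2=\Omega^2/t-\eta^2$ and $\delta^2=(1-t)S^2$. This completes the proof of Result 4.

## Appendix C. Dressed correlation for other lifetime ratios

Let $n_X=\rho_{HH}+\rho_{VV}$. The $\{G,B\}$ block obeys

$$
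\dot\rho_P=-i(H_{\rm eff}\rho_P-\rho_PH_{\rm eff}^\dagger)+\Gamma n_X\sigma_{GG},\qquad
H_{\rm eff}=\Big(\delta-\frac{i\Gamma_B}2\Big)\sigma_{BB}-\frac\Omega2(\sigma_{GB}+\sigma_{BG}).
$$

The eigenvalues of $H_{\rm eff}$ solve $E(E-\delta+i\Gamma_B/2)=\Omega^2/4$. Inserting $E=x-i\Gamma/2$ with real $x$ gives

$$
\delta=\frac{2\Gamma-\Gamma_B}{\Gamma}\,x,\qquad 4x^2\,\frac{\Gamma_B-\Gamma}{\Gamma}=\Omega^2-\Gamma(\Gamma_B-\Gamma).
$$

Under the assumptions of Result 5, these equations have a real solution for either sign of $\delta$ in Eq. (27).

Let $\langle k|$ be the corresponding normalized left eigenvector. We have $\langle k|G\rangle\ne0$, because $\langle B|$ is not a left eigenvector for $\Omega\neq0$. The population $P_k=\langle k|\rho|k\rangle$ satisfies

$$
\dot P_k=-\Gamma P_k+\Gamma|\langle k|G\rangle|^2n_X .
$$

Starting from $|G\rangle$, this integrates to

$$
P(k|G;\tau)=|\langle k|G\rangle|^2\left[e^{-\Gamma\tau}+\Gamma\int_0^\tau e^{-\Gamma t}\,n_X(\tau-t\,|G)\,dt\right].
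$$

The bracket is also the total exciton population $n_X(\tau|V)$ after preparing $|V\rangle$. Indeed, that exciton either survives until $\tau$ or decays at some time $t$ and restarts the dot in $|G\rangle$.

No $H$–$V$ coherence develops from $|V\rangle$, so a $45^\circ$ polarizer measures $n_X/2$. After normalization, both branches of the correlation equal $n_X(|\tau|\,|V)/n_X(\infty)$. In particular $g^{(2)}(0)=1/n_X(\infty)>1$, which proves Result 5.
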